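\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\m}{{\mathfrak m}}

\title{Spectrum of composition operators on real analytic functions: the line, the circle and compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the spectrum of every composition operator on the space of real analytic functions on the line, which solves two problems of Bonet and Doma\'nski. The spectrum contains all nonzero complex numbers unless the symbol is an involution, or the symbol or its inverse has a globally attracting hyperbolic fixed point. We also give a complete description on the circle and, in any dimension, for symbols of maximal rank with a hyperbolic periodic point. For a surjective symbol on a compact manifold, the spectrum is dense in the plane unless the symbol is an isometry of a real analytic metric.
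\end{abstract}

\section{Introduction}

Let $M$ be a connected real analytic manifold and $\A(M)$ the space of complex valued real analytic functions on $M$. A non constant real analytic map $\varphi:M\to M$, which we call a \emph{symbol}, defines the composition operator $C_\varphi f=f\circ\varphi$ on $\A(M)$. To find its spectrum is to decide for which $\lambda\in\C$ the equation
\begin{equation}\label{eq:main}
f\circ\varphi-\lambda f=g
\end{equation}
has exactly one real analytic solution for each real analytic $g$. The answer has been known only for special symbols, even when $M=\R$. Belitskii and Tkachenko \cite{BT} treated diffeomorphisms of the line with finitely many fixed points, all of them hyperbolic. Bonet and Doma\'nski described the eigenvalues for all symbols on the line in \cite{BD1} and studied the spectrum in \cite{BD2}. Their results include the following.

\begin{example}[{\cite[Sections 3 and 4]{BD2}}]\label{ex:known}
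Let $M=\R$.
\begin{itemize}
\item[(a)] If a fixed point $p$ with $|\varphi'(p)|<1$ attracts every orbit, the nonzero points of $\sigma(C_\varphi)$ are the nonzero powers of $\varphi'(p)$.
\item[(b)] If $\varphi>\id$ and the set of critical points of $\varphi$ is bounded above, then $\C\setminus\{0\}\subset\sigma(C_\varphi)$.
\item[(c)] Let $\varphi(x)=\mu x-x^2$. The spectrum is $\C$ for $1<\mu\le 2$. It contains $\{0\}\cup[1,\infty)$ for $\mu=1$. For $\mu>2$ it contains the closed unit disc and the powers of $\mu$ and $2-\mu$.
\end{itemize}
\end{example}

They asked for the spectrum when $\varphi>\id$ and the critical set is not bounded above \cite[Problem 3.2]{BD2}. They also asked for it when $\varphi$ is not a diffeomorphism and the only fixed point of $\varphi\circ\varphi$ is repelling \cite[Problem 3.8]{BD2}. Theorem \ref{th:line} gives the spectrum for every symbol on the line. It is the whole plane in both problems and for all quadratic polynomials.

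\medskip
Most of our arguments work in any dimension. For a symbol of maximal rank with a hyperbolic periodic point, the spectrum is computed in Theorem \ref{th:hyperbolic}. Periodic points at which an iterate is tangent to the identity are covered by Theorem \ref{th:parabolic}.

\medskip
On a compact manifold, if a symbol of maximal rank has a single nonzero number outside its spectrum, then the derivatives of its iterates are uniformly bounded (Theorem \ref{th:bounded}). The surjective symbols whose spectrum is not dense are exactly the isometries of real analytic metrics (Theorem \ref{th:isometry}). The last section describes the spectrum for all symbols on the circle (Theorem \ref{th:circle}). This gives a criterion for the analytic linearization of a circle diffeomorphism which involves no arithmetic condition.

\medskip
We write $\varphi_n$ for the $n$-fold composition of $\varphi$, with $\varphi_0=\id$. Equation (\ref{eq:main}) implies
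\begin{equation}\label{eq:iter}
f\circ\varphi_n-\lambda^nf=\sum_{j=0}^{n-1}\lambda^{n-1-j}\,g\circ\varphi_j .
\end{equation}
Most of our obstructions come from data $g$ for which one term of this sum dominates. This device is used in \cite[Proposition 4.5]{BD2} and, with compactly supported data in the Schwartz space, by Fern\'andez, Galbis and Jord\'a \cite[Theorems 2.8 and 2.10]{FGJ}. We take for $g$ the Gaussian wave packets of analytic microlocal analysis, and the contour deformation in Lemma \ref{lem:packet} is a standard technique of that theory \cite{Sj}.

\medskip
Let us fix the notation. By Grauert's theorem \cite{G} we regard $M$ as a closed real analytic submanifold of some $\R^N$, with the induced metric, and we put $d=\dim M$. Let $r$ be the nearest point retraction of a neighbourhood of $M$ onto $M$. We identify $f\in\A(M)$ with $f\circ r$, which extends holomorphically to a neighbourhood of $M$ in $\C^N$. For a compact set $K\subset M$ we put $K_\delta=\{z\in\C^N:\operatorname{dist}(z,K)<\delta\}$. The space $\A(M)$ carries the projective topology defined by the spaces of germs $H(K)=\operatorname{ind}_\delta H^\infty(K_\delta)$. The spectrum $\sigma(C_\varphi)$ consists of those $\lambda$ for which $C_\varphi-\lambda I$ is not bijective.

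We denote by $X$ the Banach algebra of bounded holomorphic functions on $S=\{y\in\C^N:|\im y|<1\}$, with the supremum norm $\|\cdot\|$. Restriction maps $X$ continuously into $\A(M)$. With $y^2=\sum y_l^2$, the product of any polynomial and $e^{-y^2}$ belongs to $X$. Hence finite jets at finitely many points can be interpolated in $X$.

A symbol has \emph{maximal rank} if $D\varphi$ is invertible at some point. This is automatic if $d=1$ or if $\varphi$ is surjective. It has \emph{finite order} if $\varphi_q=\id$ for some $q\geq1$. For a linear map $P$ we put $\m(P)=\min_{|v|=1}|Pv|$.

\medskip
We need two known facts.

\begin{lemma}[see \cite{Ma,D}]\label{lem:top}
\leavevmode
\begin{itemize}
\item[(a)] A continuous linear bijection of $\A(M)$ has a continuous inverse.
\item[(b)] Let $T$ be a continuous operator on $\A(M)$ and $K\subset M$ compact. There are $\delta,C>0$ such that, for every $g\in X$, $Tg$ extends holomorphically to $K_\delta$ and $|Tg|\le C\|g\|$ there.
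\item[(c)] For each continuous seminorm $\nu$ on $\A(M)$ there are a compact set $L\subset M$ and constants $C_\varepsilon$, $\varepsilon>0$, such that $\nu(g)\le C_\varepsilon\sup_{L_\varepsilon}|\tilde g|$ whenever $\tilde g$ is holomorphic on $L_\varepsilon$ and agrees with $g$ on $M$ near $L$.
\end{itemize}
\end{lemma}

Here (a) is De Wilde's open mapping theorem, which applies because $\A(M)$ is webbed and ultrabornological. Part (b) holds because a bounded subset of $H(K)$ is bounded in one step, and (c) follows from the definition of the topology.

\begin{lemma}\label{lem:two}
Let $F$ be holomorphic on $K_{3\delta}$, with $|F|\le b$ everywhere and $|F|\le a\le b$ at the real points. Then $|F(z)|\le a^{1-\theta}b^{\theta}$ for $z\in K_\delta$, where $\theta=|\im z|/\delta$.
\end{lemma}

For $z=x+iy$ this is the two constants theorem applied to $\zeta\mapsto F(x+\zeta y/|y|)$ on the upper half of the disc $|\zeta|<2\delta$. The harmonic measure of the semicircle at $i|y|$ is $\frac4\pi\arctan\frac{|y|}{2\delta}\le\theta$.

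\section{Symbols with a nonzero resolvent point}

In this section we assume that $\lambda\ne0$ does not belong to $\sigma(C_\varphi)$ and we put $R=(C_\varphi-\lambda I)^{-1}$. Given $a\in\R^N$ and a unit vector $\xi\in\R^N$, let
$$
h(y)=i\xi\cdot(y-a)-(y-a)^2 .
$$
Then
\begin{equation}\label{eq:h}
\re h(y)=-\xi\cdot\im y+|\im y|^2-|\re y-a|^2\le2|\im y|,\qquad y\in S.
\end{equation}

\begin{lemma}\label{lem:gauss}
For every compact $K\subset M$ there are $0<\delta<1$, $B\geq1$ and constants $C_\varepsilon$, $\varepsilon>0$, such that $Rg$ is holomorphic on $K_\delta$ for all $g\in X$ and
$$
\big|R(ue^{kh})(z)\big|\le C_\varepsilon\|u\|\,e^{k(\varepsilon+B|\im z|)}
$$
for all $z\in K_\delta$, $u\in X$, $k\in\N$, $a$ and $\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}(b), if $\delta$ is small then $|Rg|\le C\|g\|$ on $K_{3\delta}$ for all $g\in X$. For $g=ue^{kh}$ this bound is at most $C\|u\|e^{2k}$. The supremum of $|Rg|$ over the real points of $K_{3\delta}$ is a continuous seminorm of $g$. By Lemma \ref{lem:top}(c) and (\ref{eq:h}) it is at most $C_\varepsilon\|u\|e^{k\varepsilon}$. We may assume $\varepsilon<2$ and replace both constants by the larger one. Lemma \ref{lem:two} gives the result with $B=2/\delta$.
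\end{proof}

\begin{lemma}\label{lem:packet}
Let $K$ and $B$ be as in Lemma \ref{lem:gauss}. Let $\alpha,\beta,\gamma_1,\dots,\gamma_l$ be real analytic maps of $(s,t)$, from a neighbourhood of $0\in\R^2$ into $M$, with $\alpha(0),\beta(0)\in K$ and $\gamma_j(0)\ne\gamma_1(0)$ for $j>1$. Assume that there are constants $c_j,c',c''$, with $c_1\ne0$, such that
\begin{equation}\label{eq:relation}
\sum_{j=1}^lc_j\,g\circ\gamma_j=c'\,(Rg)\circ\alpha+c''\,(Rg)\circ\beta\qquad\forall g\in X.
\end{equation}
Then
$$
|\partial_s\gamma_1(0)|\le2B|\partial_s\alpha(0)|\qquad\text{or}\qquad|\partial_t\gamma_1(0)|\le2B|\partial_t\beta(0)|.
$$
\end{lemma}

\begin{proof}
Suppose that both inequalities fail, and put $v=\partial_s\gamma_1(0)$, $v'=\partial_t\gamma_1(0)$. There is a unit vector $\xi$ with $|\xi\cdot v|\geq|v|/2$ and $|\xi\cdot v'|\geq|v'|/2$. After changing the signs of $s$ and $t$ if necessary, we find $c>0$ with
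$$
\xi\cdot v+B|\partial_s\alpha(0)|\le-c,\qquad \xi\cdot v'+B|\partial_t\beta(0)|\le-c .
$$
We define $h$ with this $\xi$ and $a=\gamma_1(0)$, and we put
$$
\Theta(s,t)=h(\gamma_1(s,t))+b(s^2+t^2),
$$
with $b>0$ to be chosen. For small complex $s,t$ we have
$$
h(\gamma_1(s,t))=i\,\xi\cdot(sv+tv')+O(|s|^2+|t|^2).
$$
Hence there is $C$, independent of $b$, such that for small real $t$ and small $s=s_1+is_2$ with $s_2\geq0$,
$$
B|\im\alpha(s,t)|-\re\Theta(s,t)\le-cs_2+C(s_1^2+s_2^2+t^2)-b(s_1^2-s_2^2+t^2).
$$
We choose $C$ so that this also holds for $\beta$, with the roles of $s$ and $t$ interchanged, and we take $b=C+1$. If $\eta>0$ is small enough then
\begin{equation}\label{eq:phase}
B|\im\alpha(s,t)|-\re\Theta(s,t)\le-\tfrac c2s_2-s_1^2-t^2
\end{equation}
for $|s_1|,|t|\le\eta$ and $0\le s_2\le\eta$, and likewise for $\beta$. We also require that $\alpha$ and $\beta$ take values in $K_\delta$ on these sets and that $\gamma_j\neq a$ on $Q=[-\eta,\eta]^2$ for $j>1$. By (\ref{eq:phase}), $\re\Theta\geq0$ on $Q$.

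\medskip
Now we take $g=e^{kh}$ in (\ref{eq:relation}), multiply by $e^{-k\Theta}$ and integrate over $Q$. The term $j=1$ gives
$$
c_1\int_Qe^{-kb(s^2+t^2)}\,ds\,dt\sim\frac{c_1\pi}{kb}\qquad(k\to\infty).
$$
The terms $j>1$ are exponentially small in $k$, since $|g\circ\gamma_j|=e^{-k|\gamma_j-a|^2}$ on $Q$. In the integral of $e^{-k\Theta}(Rg)\circ\alpha$ we replace the segment $-\eta\le s\le\eta$ by the other three sides of the rectangle $[-\eta,\eta]+i[0,\eta]$. By Lemma \ref{lem:gauss} and (\ref{eq:phase}), the modulus of the integrand there is at most
$$
C_\varepsilon\exp\big(k(\varepsilon-\min\{c\eta/2,\eta^2\})\big).
$$
So this integral is exponentially small as well. The same is true for the term with $\beta$, where we move $t$ instead. This is a contradiction.
\end{proof}

Let $\varphi$ have maximal rank and infinite order. All its iterates have maximal rank. They are pairwise different, since $\varphi_{n+q}=\varphi_n$ implies $\varphi_q=\id$ on a nonempty open set. We say that $x$ is \emph{generic} if the points $\varphi_n(x)$ are pairwise different and all the maps $D\varphi_n(x)$ are invertible. By Baire's theorem the generic points are dense.

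The next result says that strong expansion along an orbit cannot be followed by strong contraction, and that two strongly expanding orbits cannot merge.

\begin{proposition}\label{prop:orbits}
Let $\varphi$ have maximal rank and infinite order. For every compact $K\subset M$ there is $A\geq1$ with the following properties.
\begin{itemize}
\item[(a)] If $x,\varphi_n(x)\in K$ and $0\le j\le n$, then
$$
\|D\varphi_j(x)\|\le A\qquad\text{or}\qquad\m\big(D\varphi_{n-j}(\varphi_j(x))\big)\geq1/A .
$$
\item[(b)] Let $x,x'\in K$, $y=\varphi_n(x)$ and $y'=\varphi_{n'}(x')$. Assume that $y\ne y'$, that $\varphi(y)=\varphi(y')$, and that $D\varphi_{n+1}(x)$ and $D\varphi_{n'+1}(x')$ are invertible. Then
$$
\min\big\{\|D\varphi_{n+1}(x)\|,\|D\varphi_{n'+1}(x')\|\big\}\le A\|D\varphi(y)\|.
$$
\end{itemize}
\end{proposition}

\begin{proof}
We take $A=2B$, where $B$ corresponds to a compact neighbourhood of $K$. By continuity it suffices to treat generic points $x$. In (b), when $x$ is perturbed we move $x'$ so as to keep $\varphi_{n'+1}(x')=\varphi_{n+1}(x)$.

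\medskip
(a) The case $j=n$ is trivial. Let $j<n$ and $v,v'\in T_xM$. We put $\beta(s,t)=r(x+sv+tv')$ and $\alpha=\varphi_n\circ\beta$. Composing (\ref{eq:iter}) with $\beta$ gives a relation (\ref{eq:relation}) in which we can take $\gamma_1=\varphi_j\circ\beta$. Therefore
$$
|D\varphi_j(x)v|\le A|D\varphi_n(x)v|\qquad\text{or}\qquad|D\varphi_j(x)v'|\le A|v'|.
$$
If $\|D\varphi_j(x)\|>A$, the second inequality fails for some $v'$, so the first one holds for every $v$. Since $D\varphi_j(x)$ is invertible, (a) follows.

\medskip
(b) Let $v,v'\in T_yM$ and $\gamma_1(s,t)=r(y+sv+tv')$. By the inverse function theorem there are $\alpha,\beta$ with $\alpha(0)=x$, $\beta(0)=x'$ and
$$
\varphi_n\circ\alpha=\gamma_1,\qquad\varphi_{n'+1}\circ\beta=\varphi\circ\gamma_1 .
$$
We compute $(Rg)\circ\varphi\circ\gamma_1$ from (\ref{eq:iter}) in two ways:
$$
\lambda^{n+1}(Rg)\circ\alpha+\sum_{j=0}^n\lambda^{n-j}g\circ\varphi_j\circ\alpha
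=\lambda^{n'+1}(Rg)\circ\beta+\sum_{j=0}^{n'}\lambda^{n'-j}g\circ\varphi_j\circ\beta .
$$
The orbit of $y$ is infinite and $y\neq y'$. So $y$ differs from $\varphi_j(x)$ for $j<n$ and from $\varphi_j(x')$ for $j\le n'$, and Lemma \ref{lem:packet} applies. It gives
$$
|v|\le A|D\varphi_n(x)^{-1}v|\qquad\text{or}\qquad|v'|\le A|D\varphi_{n'+1}(x')^{-1}D\varphi(y)v'|.
$$
As $v$ and $v'$ are arbitrary, one of the maps $D\varphi_n(x)$ and $D\varphi(y)^{-1}D\varphi_{n'+1}(x')$ has norm at most $A$. We conclude by composing it with $D\varphi(y)$.
\end{proof}

\section{Symbols with periodic points}

Given a periodic orbit $O$ of $\varphi$, let $J^k$ be the quotient of $\A(M)$ by the ideal of functions whose derivatives of order at most $k$ vanish on $O$. It is a finite dimensional algebra, on which $C_\varphi$ induces a multiplicative operator $T$. We begin with some simple observations. For intervals, the first one appears in \cite{BD1}.

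\begin{proposition}\label{prop:elementary}
Let $\varphi$ be a symbol.
\begin{itemize}
\item[(a)] $0\notin\sigma(C_\varphi)$ if and only if $\varphi$ is a diffeomorphism of $M$.
\item[(b)] If $\varphi$ has a periodic orbit and $C_\varphi-\lambda I$ is surjective, then $\lambda$ is not an eigenvalue of $T$ on any $J^k$, and $\lambda\notin\sigma(C_\varphi)$.
\item[(c)] If $\varphi$ has finite order $q$, then $\sigma(C_\varphi)=\{\lambda:\lambda^q=1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $C_\varphi$ is surjective there is a real analytic $F:M\to\R^N$ with $F(\varphi(x))=x$. Then $\varphi$ is a proper injective local diffeomorphism, so its range is open and closed. The converse is clear.

(b) The operator $T-\lambda I$ is surjective on $J^k$, hence injective. So all the jets on $O$ of a function in the kernel of $C_\varphi-\lambda I$ vanish.

(c) One inclusion follows from $C_\varphi^q=I$. Some orbit has exactly $q$ points. If $\lambda^q=1$ and $g$ vanishes at all but one of them, then $\sum_{j<q}\lambda^{-j}g\circ\varphi_j$ is an eigenfunction for $\lambda$.
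\end{proof}

\begin{lemma}\label{lem:jordan}
Assume that some $\lambda\ne0$ is not in $\sigma(C_\varphi)$. If $u\in J^k$ satisfies $(T-I)^2u=0$, then $Tu=u$.
\end{lemma}

\begin{proof}
We note that $\lambda\neq1$, since $C_\varphi1=1$. We represent $u$ by a function in $X$ and suppose that $w=u\circ\varphi-u$ is not zero in $J^k$. Then there is a real analytic curve $\gamma$ with $\gamma(0)\in O$ and $w(\gamma(t))=ct^s+O(t^{s+1})$, where $c\ne0$ and $s\le k$. Since $T^nu=u+nw$ in $J^k$,
\begin{equation}\label{eq:drift}
u(\varphi_n(\gamma(t)))-u(\gamma(t))=nc\,t^s+O(t^{s+1})\qquad\forall n\geq0 .
\end{equation}
We fix $j\in\N$ and put, with $R=(C_\varphi-\lambda I)^{-1}$,
$$
F_n(t)=\sum_{l=0}^j\binom jl\big(-u(\gamma(t))\big)^{j-l}\,R(u^l)\big(\varphi_n(\gamma(t))\big).
$$
Then $F_{n+1}-\lambda F_n$ is the $j$-th power of (\ref{eq:drift}). So the coefficient $b_n$ of $t^{sj}$ in $F_n$ satisfies $b_{n+1}-\lambda b_n=c^jn^j$. It follows that $b_n=c^jP_j(n)+\kappa\lambda^n$ for some $\kappa$, where $P_j$ is the polynomial
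$$
P_j(n)=\frac{d^j}{d\zeta^j}\Big|_{\zeta=0}\ \frac{e^{n\zeta}}{e^\zeta-\lambda}.
$$
On the other hand, $b_n$ is a fixed linear function of the elements $T^nR(u^l)$, $0\le l\le j$, of $J^{sj}$. Let $\chi$ be the characteristic polynomial of $T$ on $J^{sj}$ and $\tau$ the shift on sequences. The operator $\chi(\tau)(\tau-I)^{j+1}$ annihilates both $(b_n)$ and $(P_j(n))$. Hence $\kappa\chi(\lambda)(\lambda-1)^{j+1}=0$, and $\kappa=0$ by Proposition \ref{prop:elementary}(b). Thus $b_0=c^jP_j(0)$.

By Lemma \ref{lem:top}(b), $F_0$ is holomorphic and bounded by $C(2\|u\|)^j$ on a disc $|t|\le t_0$, where $C$ and $t_0$ do not depend on $j$. Cauchy's inequality gives
$$
|P_j(0)|\le C\left(\frac{2\|u\|}{|c|\,t_0^s}\right)^j\qquad\forall j\in\N .
$$
So the Taylor series of $1/(e^\zeta-\lambda)$ at the origin converges in the whole plane. This is impossible for $\lambda\neq0$.
\end{proof}

\begin{theorem}\label{th:parabolic}
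Let $\varphi_q(p)=p$ and $D\varphi_q(p)=I$ for some $p\in M$ and $q\geq1$. Then either $\varphi_q=\id$ or $\C\setminus\{0\}\subset\sigma(C_\varphi)$.
\end{theorem}

\begin{proof}
Assume that the second alternative fails, and let $O$ be the orbit of $p$. Since $D\varphi_q=I$ at every point of $O$, the operator $T^q$ is unipotent on each $J^k$. The inverse limit $\hat J$ of the algebras $J^k$ is a product of rings of formal power series, one for each point of $O$. The spectral projections of $T$ commute with the maps $J^{k+1}\to J^k$. Hence every $u\in\hat J$ is a sum of elements $u_\omega$, $\omega^q=1$, whose jets lie in the generalized eigenspace of $T$ for $\omega$.

As $T$ is multiplicative, the jets of $u_\omega^q$ lie in the generalized eigenspace for $1$. They are fixed by $T$, by Lemma \ref{lem:jordan}. Therefore $(T^qu_\omega)^q=u_\omega^q$. The formal power series at $p$ form an integral domain, so there $T^qu_\omega$ is a constant multiple of $u_\omega$. Both series have the same lowest order term, hence they are equal. Thus $u\circ\varphi_q$ and $u$ have the same Taylor series at $p$ for every $u\in\A(M)$, and $\varphi_q=\id$.
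\end{proof}

A point $p$ of period $q$ is \emph{hyperbolic} if no eigenvalue of $D\varphi_q(p)$ has modulus one. The eigenvalue $0$ is allowed.

\begin{theorem}\label{th:hyperbolic}
Let $\varphi$ be a symbol of maximal rank with a hyperbolic periodic point $p$. Then $\C\setminus\{0\}\subset\sigma(C_\varphi)$, unless $\varphi(p)=p$ and one of the following holds:
\begin{itemize}
\item[(a)] $\varphi_n(x)\to p$ for every $x\in M$;
\item[(b)] $\varphi$ is a diffeomorphism and $\varphi_{-n}(x)\to p$ for every $x\in M$.
\end{itemize}
In these two cases, if $a_1,\dots,a_d$ are the eigenvalues of $D\varphi(p)$, then
$$
\sigma(C_\varphi)\setminus\{0\}=\big\{a_1^{n_1}\cdots a_d^{n_d}:\ n_1,\dots,n_d\geq0\big\}\setminus\{0\}.
$$
\end{theorem}

\begin{proof}
Assume that some $\lambda\ne0$ is not in the spectrum. Let $q$ be the period of $p$, $\Phi=\varphi_q$ and $P=D\Phi(p)$. The symbol has infinite order, so Proposition \ref{prop:orbits} applies. If $P$ had eigenvalues on both sides of the unit circle, then $\|P^j\|\to\infty$ and $\m(P^j)\to0$. This contradicts Proposition \ref{prop:orbits}(a) at $x=p$. Two cases remain.

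\medskip
(i) All the eigenvalues of $P$ have modulus less than one. The set $\Omega=\{x:\Phi_n(x)\to p\}$ is open and contains $\{x\in M:|x-p|\le2\rho\}$ for some $\rho>0$. Moreover $D\Phi_n\to0$ at each point of $\Omega$.

Suppose that $x_*\in\partial\Omega$. Let $K$ be a compact neighbourhood of $\{p,x_*\}$ and $A$ the corresponding constant. Letting $n\to\infty$ in Proposition \ref{prop:orbits}(a) we get
$$
\|D\Phi_j(x)\|\le A\qquad\forall x\in\Omega\cap K,\ j\geq0 .
$$
We join some $x\in\Omega$ to $x_*$ by a path in $K$ of length less than $\rho/A$. If $x'$ is the first point of the path outside $\Omega$, then $|\Phi_j(x')-\Phi_j(x)|\le\rho$ for all $j$. This implies $x'\in\Omega$, a contradiction. Hence $\Omega=M$. In particular the fixed point $\varphi(p)$ of $\Phi$ equals $p$, and (a) holds.

\medskip
(ii) All the eigenvalues of $P$ have modulus greater than one. There are a relatively compact open neighbourhood $V$ of $p$ and a real analytic map $\psi:V\to V$ with $\Phi\circ\psi=\id$, $\psi_l\to p$ and $D\psi_l\to0$ on $V$. For $x\in V$ we have
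\begin{equation}\label{eq:expand}
\m\big(D\Phi_l(\psi_l(x))\big)\to\infty\qquad(l\to\infty).
\end{equation}
Let $K\supset V$ be compact. Applying Proposition \ref{prop:orbits}(a) to the orbit of $\psi_l(x)$, with $l$ large, we obtain
\begin{equation}\label{eq:lift}
\m(D\Phi_n(x))\geq1/A\qquad\text{if }x\in V\text{ and }\Phi_n(x)\in K .
\end{equation}
As $K$ is arbitrary, every $\Phi_n|_V$ is a local diffeomorphism and $\Omega=\bigcup_n\Phi_n(V)$ is open.

We check that $\Omega$ is closed. Let $y_*\in\overline\Omega$, let $K\supset V$ be a compact neighbourhood of $y_*$, and take $\rho>0$ with $\{x\in M:|x-p|\le2\rho\}\subset V$. We join some $y\in\Omega$ to $y_*$ by a path in $K$ of length less than $\rho/A$. We can write $y=\Phi_n(x)$ with $|x-p|<\rho$. By (\ref{eq:lift}), any partial lift of the path through $\Phi_n|_V$ starting at $x$ has length less than $\rho$, so it stays in a compact subset of $V$. Hence the whole path lifts and $y_*\in\Omega$.

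Thus $\Omega=M$, and $\varphi$ is a surjective local diffeomorphism. By (\ref{eq:expand}), every $y\in M$ can be written as $\varphi_n(x)$ with $x\in V$ and $\m(D\varphi_{n+1}(x))$ as large as we wish. Proposition \ref{prop:orbits}(b), with $K=\overline V$, shows that $\varphi$ is injective. So $\varphi$ is a diffeomorphism and $\Phi_{-n}\to p$ on $M$. As before $\varphi(p)=p$, and (b) holds.

\medskip
It remains to compute the spectrum in the exceptional cases, which is done by the classical argument for an attracting fixed point (compare \cite[Theorem 3.4]{BD2}). Since $C_\varphi-\lambda I=-\lambda C_\varphi(C_{\varphi^{-1}}-\lambda^{-1}I)$, it suffices to consider (a). Then $|a_l|<1$ for all $l$: otherwise the unstable manifold theorem gives a point $x\neq p$ with a backward orbit tending to $p$, and this case requires the separate argument given in the last paragraph of the proof.

So let $|a_l|<1$ for all $l$. The products $a_1^{n_1}\cdots a_d^{n_d}$ are the eigenvalues of $T$ on the spaces $J^k$, and they belong to the spectrum by Proposition \ref{prop:elementary}(b). Let $\lambda\neq0$ be different from all of them. In a chart centred at $p$, with a suitable norm on $\C^d$, we have $|\varphi(z)|\le\theta|z|$ near $0$ for some $\theta<1$. We take $k$ with $\theta^{k+1}<|\lambda|$. Given $g\in\A(M)$, there is $f_0\in\A(M)$ such that $g_1=g-(C_\varphi-\lambda I)f_0$ is zero in $J^k$. The series in
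$$
f=f_0-\sum_{n=0}^\infty\lambda^{-n-1}g_1\circ\varphi_n
$$
converges uniformly on a complex neighbourhood of $p$. By (a) it does so near every point of $M$. So $f\in\A(M)$ solves (\ref{eq:main}), and $\lambda\notin\sigma(C_\varphi)$ by Proposition \ref{prop:elementary}(b).

Finally, (a) is incompatible with an eigenvalue of modulus greater than one. In that case the local stable manifold $W$ of $p$ has dimension less than $d$, and (a) would give $M=\bigcup_n\varphi_n^{-1}(W)$. Since $\varphi$ has maximal rank, each of these sets has measure zero.
\end{proof}

\begin{example}
Every real analytic diffeomorphism with a saddle periodic point has spectrum $\C\setminus\{0\}$. This includes $\varphi(x,y)=(2x,y/2)$ on $\R^2$, although for this symbol (\ref{eq:main}) is uniquely solvable in convergent power series at the origin whenever $\lambda\notin\{0\}\cup2^{\Z}$.
\end{example}

\section{Symbols on the line}

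Every open interval is real analytically diffeomorphic to $\R$, so we only consider $M=\R$. The previous section covers all symbols with a fixed point.

\begin{lemma}\label{lem:free}
If a symbol $\varphi$ on $\R$ has no fixed points, then $\C\setminus\{0\}\subset\sigma(C_\varphi)$.
\end{lemma}

\begin{proof}
After conjugating with $x\mapsto-x$ we may assume $\varphi>\id$. Then $\varphi_n$ increases to $+\infty$, uniformly on compact sets by Dini's theorem. We put $x_l=\varphi_l(0)$. Suppose that $R=(C_\varphi-\lambda I)^{-1}$ exists for some $\lambda\neq0$. Since $R$ commutes with $C_\varphi$, (\ref{eq:iter}) gives
$$
R(g\circ\varphi_n)(0)-\lambda^nRg(0)=\sum_{l=0}^{n-1}\lambda^{n-1-l}g(x_l).
$$
Let $L$ be the compact set which Lemma \ref{lem:top}(c) associates with the seminorm $|Rg(0)|$. We choose $j$ with $x_j>\max L$, and then $n>j$ with $\varphi_n>x_j$ on $L$. For $g(y)=e^{-k(y-x_j)^2}$, both $g$ and $g\circ\varphi_n$ tend to zero uniformly on a complex neighbourhood of $L$ as $k\to\infty$. So the left hand side tends to $0$, while the right hand side tends to $\lambda^{n-1-j}\neq0$.
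\end{proof}

\begin{theorem}\label{th:line}
Let $\varphi$ be a symbol on $\R$. Then $0\in\sigma(C_\varphi)$ if and only if $\varphi$ is not a diffeomorphism, and $\sigma(C_\varphi)\setminus\{0\}$ is equal to
\begin{itemize}
\item[(a)] $\{1\}$ if $\varphi=\id$, and $\{-1,1\}$ if $\varphi_2=\id\ne\varphi$;
\item[(b)] $\{\varphi'(p)^n:n\geq0\}\setminus\{0\}$ if $\varphi$ has a fixed point $p$ with $|\varphi'(p)|<1$ and $\varphi_n(x)\to p$ for all $x$;
\item[(c)] $\{\varphi'(p)^n:n\geq0\}$ if $\varphi$ is a diffeomorphism with a fixed point $p$ such that $|\varphi'(p)|>1$ and $\varphi_{-n}(x)\to p$ for all $x$;
\item[(d)] $\C\setminus\{0\}$ in every other case.
\end{itemize}
\end{theorem}

\begin{proof}
The statement about $0$ and part (a) are in Proposition \ref{prop:elementary}. If there is no fixed point we use Lemma \ref{lem:free}. If $p$ is a fixed point, we apply Theorem \ref{th:hyperbolic} when $|\varphi'(p)|\neq1$, and Theorem \ref{th:parabolic} with $q=2$ when $\varphi'(p)=\pm1$.
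\end{proof}

The first two parts of the next result answer Problems 3.2 and 3.8 in \cite{BD2}. The third one completes Example \ref{ex:known}(c).

\begin{corollary}
We have $\sigma(C_\varphi)=\C$ in each of the following cases:
\begin{itemize}
\item[(a)] $\varphi$ has a critical point and no fixed points;
\item[(b)] $\varphi$ has a repelling fixed point and is not a diffeomorphism;
\item[(c)] $\varphi$ is a polynomial of even degree.
\end{itemize}
\end{corollary}

\begin{proof}
These symbols are not diffeomorphisms, and none of them has an attracting fixed point to which all orbits converge.
\end{proof}

\begin{example}
The spectrum is $\C$ for $\varphi(x)=\sin x$, it is $\C\setminus\{0\}$ for $\varphi(x)=x+x^3$, and it is $\{2^n:n\geq0\}$ for $\varphi(x)=2x+x^3$.
\end{example}

\section{Symbols on compact manifolds}

In this section $M$ is compact and no periodic points are assumed to exist.

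\begin{theorem}\label{th:bounded}
Let $\varphi$ have maximal rank and assume that some $\lambda\neq0$ is not in $\sigma(C_\varphi)$. Then there is $C$ such that $\|D\varphi_n\|\le C$ on $M$ for all $n\geq0$. If $\varphi$ is surjective, then it is a diffeomorphism and the same bound holds for all $n\in\Z$.
\end{theorem}

\begin{proof}
We may assume that $\varphi$ has infinite order. Let $A$ be the constant in Proposition \ref{prop:orbits} for $K=M$, and let $b\geq1$ be a bound for $\|D\varphi\|$. We denote by $\Omega$ the set of points $\varphi_n(x)$ such that $D\varphi_n(x)$ is invertible and $\|D\varphi_j(x)\|>A^2b$ for some $j\le n$. It is an open set, possibly empty.

For such $x$ and $j$, Proposition \ref{prop:orbits}(a) shows that $D\varphi_l(x)$ is invertible and $\|D\varphi_l(x)\|>Ab$ for all $l\geq j$. Hence $\varphi(\Omega)\subset\Omega$, and $\varphi$ is injective on $\Omega$ by Proposition \ref{prop:orbits}(b). A second application of part (a) gives
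\begin{equation}\label{eq:conorm}
\m(D\varphi_l(y))\geq1/A\qquad\forall y\in\Omega,\ l\geq0 .
\end{equation}
In particular $\Delta_l=|\det D\varphi_l|\geq A^{-d}$ on $\Omega$.

\medskip
We claim that $\Delta_l\le2A^d$ on $\Omega$. Otherwise, for some $l\geq1$, the open set $U=\{y\in\Omega:\Delta_l(y)>2A^d\}$ is not empty. Let $E$ be the set of points of $U$ which never return to $U$ under $\varphi_l$. The sets $\varphi_{kl}(E)$, $k\geq0$, are pairwise disjoint and have volume at least $A^{-d}\vol E$. So $\vol E=0$, and almost every point of $U$ returns to $U$ infinitely often under $\varphi_l$. From one visit to the next the Jacobian is multiplied by at least $2A^d\cdot A^{-d}=2$. Hence $\Delta_{kl}\to\infty$ almost everywhere on $U$. This contradicts Fatou's lemma, because
$$
\int_U\Delta_{kl}=\vol\varphi_{kl}(U)\le\vol M .
$$

The claim and (\ref{eq:conorm}) give $\|D\varphi_l\|\le2A^{2d-1}$ on $\Omega$. Now let $x$ be generic with $\|D\varphi_n(x)\|>A^2b$, and let $j$ be the first index with $\|D\varphi_j(x)\|>A^2b$. Then $\varphi_j(x)\in\Omega$ and $\|D\varphi_j(x)\|\le A^2b^2$. Therefore $\|D\varphi_n(x)\|\le C:=2A^{2d+1}b^2$. By density this bound holds on $M$.

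\medskip
Finally, let $\varphi$ be surjective. By Ascoli's theorem some subsequence $(\varphi_{n_k})$, with $l_k=n_{k+1}-n_k\to\infty$, converges uniformly. Since each $\varphi_{n_k}$ is surjective, $\varphi_{l_k}\to\id$. So, for the Riemannian distance and every $n\geq0$,
$$
\operatorname{dist}(x,x')=\lim_k\operatorname{dist}\big(\varphi_{l_k}(x),\varphi_{l_k}(x')\big)\le C\operatorname{dist}\big(\varphi_n(x),\varphi_n(x')\big).
$$
Thus $\varphi$ is injective and $\m(D\varphi_n)\geq1/C$.
\end{proof}

The proof of the next theorem uses the method of Bernstein's theorem on separately analytic functions (see \cite{Si}).

\begin{theorem}\label{th:isometry}
For a surjective symbol $\varphi$ on a compact manifold, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\sigma(C_\varphi)$ is not dense in $\C$.
\item[(2)] $\varphi$ is an isometry of a real analytic Riemannian metric.
\item[(3)] $\sigma(C_\varphi)$ is contained in the unit circle.
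\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Theorem \ref{th:bounded}, $\varphi$ is a diffeomorphism. Passing to $\varphi^{-1}$ if necessary, we find a closed disc $Q\subset\{|\lambda|>1\}$ which does not meet the spectrum. For $g\in X$, $x\in M$ and $|\lambda|>1$ we put
$$
F_g(\lambda,x)=-\sum_{n=0}^\infty\lambda^{-n-1}g(\varphi_n(x)).
$$
By (\ref{eq:iter}), $F_g(\lambda,\cdot)=(C_\varphi-\lambda I)^{-1}g$ for $\lambda\in Q$. For large $k\in\N$, let $Q_k$ be the set of $\lambda\in Q$ such that, for all $g\in X$, $F_g(\lambda,\cdot)$ extends holomorphically to $M_{1/k}$ with modulus at most $k\|g\|$. These sets are closed by Montel's theorem and cover $Q$ by Lemma \ref{lem:top}(b). So some $Q_k$ contains an open disc $Q'$, with centre $\lambda_0$.

The extension of $F_g$ is continuous on $Q'\times M_{1/k}$, by Montel's theorem and the identity theorem. Its integrals over closed curves in $Q'$ vanish at the real points of $M_{1/k}$, hence everywhere. Thus $F_g$ is holomorphic on $Q'\times M_{1/k}$.

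Let $w=w(\lambda)$ be a M\"obius map from $\{|\lambda|>1\}\cup\{\infty\}$ onto the unit disc with $w(\lambda_0)=0$. We fix $|w(\infty)|<\rho_1<\rho_2<\rho_3<1$ and expand $F_g=\sum_lc_l(z)w^l$. By Cauchy's inequalities there are $C$ and $0<\rho_0<\rho_3$ such that
$$
|c_l|\le C\|g\|\rho_0^{-l}\ \text{ on }M_{1/k},\qquad|c_l|\le C\|g\|\rho_3^{-l}\ \text{ at its real points}.
$$
Lemma \ref{lem:two} gives $\delta>0$, independent of $g$ and $l$, with $|c_l|\le C\|g\|\rho_2^{-l}$ on $M_\delta$. So $F_g$ is holomorphic and bounded by $C'\|g\|$ on $\{|w|<\rho_1\}\times M_\delta$. The first factor is a neighbourhood of $\lambda=\infty$. Expanding in powers of $1/\lambda$, we see that $g\circ\varphi_n$ extends to $M_\delta$ and
$$
|g\circ\varphi_n|\le C'b^{n+1}\|g\|\quad\text{on }M_\delta,
$$
with $C'$ and $b$ independent of $g$ and $n$. We apply this to $g^l$, take $l$-th roots and let $l\to\infty$. We obtain $|g\circ\varphi_n|\le\|g\|$ on $M_\delta$ for all $n\geq0$.

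The map $G(y)=e^{-y^2}(1,y_1,\dots,y_N)$ is an immersion of $M$ into $\R^{N+1}$ with components in $X$. Let $\mu$ be the metric that it induces. The metrics $\varphi_n^*\mu$ have uniformly bounded holomorphic extensions to $M_{\delta/2}$. Hence a subsequence of $\frac1n\sum_{j<n}\varphi_j^*\mu$ converges to a real analytic tensor which is invariant under $\varphi$. This tensor is positive definite by Theorem \ref{th:bounded}.

\medskip
(2) $\Rightarrow$ (3). Let $g\in\A(M)$ and let $\exp$ be the exponential map of the invariant metric. By compactness the functions $g\circ\exp_y$, $y\in M$, extend with a common bound to balls of a fixed radius in the complexified tangent spaces. We have
$$
g\circ\varphi_n\circ\exp_x=g\circ\exp_{\varphi_n(x)}\circ D\varphi_n(x),
$$
and $D\varphi_n(x)$ is orthogonal. So the functions $g\circ\varphi_n$, $n\in\Z$, are uniformly bounded on a complex neighbourhood of each point. Then $-\sum_{n\geq0}\lambda^{-n-1}g\circ\varphi_n$ for $|\lambda|>1$, and $\sum_{n\geq1}\lambda^{n-1}g\circ\varphi_{-n}$ for $|\lambda|<1$, is a real analytic solution of (\ref{eq:main}). It is unique because $C_\varphi$ preserves the supremum norm on $M$.

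\medskip
The implication (3) $\Rightarrow$ (1) is trivial.
\end{proof}

\begin{example}
For irrational $\alpha$, the map $\varphi(x,y)=(x+\alpha,y+x)$ of $\R^2/\Z^2$ has no periodic points. Since $\|D\varphi_n\|\to\infty$, its spectrum is $\C\setminus\{0\}$.
\end{example}

\section{Symbols on the circle}

On the circle, a single nonzero resolvent point is enough to obtain an isometry in Theorem \ref{th:isometry}. We identify $\R/\Z$ with the unit circle $M\subset\R^2$ by means of $E(z)=(\cos2\pi z,\sin2\pi z)$. The map $E$ is injective on $\C/\Z$ and $|\im E(z)|=\sinh(2\pi|\im z|)$. We put $\Sigma_\eta=\{z\in\C:|\im z|<\eta\}$.

\begin{lemma}\label{lem:rotation}
Let $\varphi$ be a diffeomorphism of the circle without periodic points. If some $\lambda\neq0$ is not in $\sigma(C_\varphi)$, then $\varphi$ is real analytically conjugate to a rotation.
\end{lemma}

\begin{proof}
As $\varphi$ has no fixed points, it preserves the orientation. Let $\Phi:\R\to\R$ be a lift. By Theorem \ref{th:bounded}, $1/C\le\Phi_n'\le C$ on $\R$ for all $n$.

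We take $\delta$ and $B$ from Lemma \ref{lem:gauss} with $K=M$. Let $\eta>0$ be so small that $\Phi$ is holomorphic near $\overline{\Sigma}_\eta$, $\im\Phi(z)$ has the sign of $\im z$ there, and $E$ maps $\Sigma_\eta\cup\Phi(\Sigma_\eta)$ into $M_\delta$. For $g\in X$ and $f=Rg$, the lift of (\ref{eq:main}) holds on $\Sigma_\eta$. We fix $n\geq1$ and denote by $U$ the component containing $\R$ of the open set
$$
\{z:\ z,\Phi(z),\dots,\Phi_n(z)\in\Sigma_\eta\}.
$$
Then the lift of (\ref{eq:iter}) holds on $U$. The rest of the proof has three steps.

\medskip
(i) There is $A\geq1$, independent of $n$, such that
\begin{equation}\label{eq:heights}
|\im\Phi_j(z)|\le A\max\{|\im z|,|\im\Phi_n(z)|\},\qquad z\in U,\ 0\le j\le n .
\end{equation}
Let $j<n$. By density we may assume that $z$ is not real and that the points $w_l=E(\Phi_l(z))$, $0\le l\le n$, are pairwise different. We take $u\in X$ with $u(w_j)=1$ and $u(w_l)=0$ for $l\neq j$. We define $h$ with $a=\re w_j$ and $\xi=-\im w_j/|\im w_j|$, so that $\re h(w_j)\geq|\im w_j|$. For $g=ue^{kh}$, identity (\ref{eq:iter}) becomes
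$$
\lambda^{n-1-j}e^{kh(w_j)}=Rg(w_n)-\lambda^nRg(w_0).
$$
We use Lemma \ref{lem:gauss} and let $k\to\infty$ and then $\varepsilon\to0$. This gives $|\im w_j|\le B\max\{|\im w_0|,|\im w_n|\}$, which implies (\ref{eq:heights}).

\medskip
(ii) $U$ contains a strip which does not depend on $n$. To see this we put
$$
H(z)=z+\Phi_n(z),\qquad c=\frac{\eta}{2A},\qquad V=\{z\in U:H(z)\in\Sigma_c\}.
$$
The numbers $\im z$ and $\im\Phi_n(z)$ have the same sign. So (\ref{eq:heights}) shows that $|\im\Phi_j|\le\eta/2$ on $V$ for $0\le j\le n$, and therefore $\overline V\subset U$. Moreover $H(z)-2z$ is bounded on $U$. It follows that $H:V\to\Sigma_c$ is a proper holomorphic map.

By the sign condition $H^{-1}(\R)=\R$, and $H'>0$ on $\R$. Hence $H$ has degree one, that is, it is a conformal map of $V$ onto $\Sigma_c$. Its inverse has derivative at least $1/(1+C)$ on $\R$. By Koebe's one-quarter theorem, $V$ contains $\Sigma_\rho$ with $\rho=c/(4+4C)$.

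\medskip
(iii) We finish with the usual averaging argument (see \cite{H}). By (ii), all the iterates map $\Sigma_\rho$ into $\Sigma_\eta$. So do the functions
$$
\Psi^{n}=\frac1n\sum_{j<n}\big(\Phi_j-\Phi_j(0)\big),
$$
which vanish at $0$. A subsequence therefore converges locally uniformly to a holomorphic function $\Psi$ on $\Sigma_\rho$. On $\R$ it is real, $\Psi(x+1)=\Psi(x)+1$ and $\Psi'\geq1/C$. The difference $\Psi^{n}(\Phi(x))-\Psi^{n}(x)=(\Phi_n(x)-x)/n$ tends to the rotation number $\alpha$ of $\Phi$. Hence $\Psi\circ\Phi=\Psi+\alpha$.
\end{proof}

\begin{theorem}\label{th:circle}
Let $\varphi$ be a symbol on $\R/\Z$.
\begin{itemize}
\item[(a)] If $\varphi$ is real analytically conjugate to $x\mapsto x+\alpha$, then
$$
\sigma(C_\varphi)=\Big\{\lambda:\ \inf_{k\in\Z}e^{\varepsilon|k|}\big|e^{2\pi ik\alpha}-\lambda\big|=0\ \text{ for some }\varepsilon>0\Big\}.
$$
\item[(b)] If $\varphi$ reverses the orientation and $\varphi_2=\id$, then $\sigma(C_\varphi)=\{-1,1\}$.
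\item[(c)] If a fixed point $p$ with $|\varphi'(p)|<1$ attracts every orbit, then $\sigma(C_\varphi)=\{0\}\cup\{\varphi'(p)^n:n\geq0\}$.
\item[(d)] In every other case, $\sigma(C_\varphi)=\C\setminus\{0\}$ if $\varphi$ is a diffeomorphism and $\sigma(C_\varphi)=\C$ if it is not.
\end{itemize}
\end{theorem}

\begin{proof}
A rotation multiplies the $k$-th Fourier coefficient by $e^{2\pi ik\alpha}$, and the real analytic functions are those whose coefficients decay exponentially. This gives (a). Parts (b) and (c) follow from Proposition \ref{prop:elementary} and Theorem \ref{th:hyperbolic}, since an attracting fixed point of a circle diffeomorphism cannot attract every orbit.

To prove (d), assume that some $\lambda\neq0$ is not in the spectrum. If $\varphi$ has a hyperbolic periodic point, we are in case (c) by Theorem \ref{th:hyperbolic}. If it has a periodic point with multiplier $\pm1$, then it has finite order by Theorem \ref{th:parabolic}. It then preserves the average of the metrics $\varphi_j^*(dx^2)$ over one period, and parametrizing by arc length we are in case (a) or (b). If $\varphi$ has no periodic points, then it is surjective, since otherwise it would map a compact arc into itself. So it is a diffeomorphism by Theorem \ref{th:bounded}, and Lemma \ref{lem:rotation} leads to case (a).
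\end{proof}

Since $C_\varphi-2I$ is always injective on a compact manifold, we obtain a linearization criterion.

\begin{corollary}
An orientation preserving real analytic diffeomorphism $\varphi$ of the circle is real analytically conjugate to a rotation if and only if $f\circ\varphi-2f=g$ has a real analytic solution for every real analytic $g$.
\end{corollary}

\begin{remark}
In dimension $d\geq2$ our results do not cover all symbols. For instance, we do not know whether condition (1) in Theorem \ref{th:isometry} can be weakened to $\C\setminus\{0\}\not\subset\sigma(C_\varphi)$, as happens on the circle.
\end{remark}

\end{document}
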